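\documentclass[10pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Amp}{\mathsf{A}}
\newcommand{\Dis}{\mathcal{D}'}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\bv}{\operatorname{bv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
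\newtheorem{rem}[thm]{Remark}

\title{Perturbative algebraic quantum field theory admits a Wick rotation on smooth spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that locally covariant renormalized time-ordered products continue holomorphically in the lapse from Lorentzian to Riemannian signature, to all orders, on smooth spacetimes with no symmetry or analyticity.
It follows that the two signatures have the same Batalin-Vilkovisky anomalies, and that their factorization algebras of quantum observables belong to a single family over the space of complex metrics.
\end{abstract}

\tableofcontents

\section{Introduction}

Perturbative quantum field theory on manifolds has been made rigorous twice.
In Lorentzian signature there is perturbative algebraic quantum field theory (pAQFT) \cite{BF00,HW02,BDF09,Hol08,FR13}.
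In Riemannian signature there are Costello's effective theories with their factorization algebras \cite{Cos11,CG21}, and Euclidean versions of Epstein-Glaser renormalization \cite{Kel09,DH19,DDR20}.
Gwilliam and Rejzner \cite{GR20,GR22} showed that pAQFT also produces factorization algebras, and they set out the goal of one picture containing both signatures.
Their theorem says that the two kinds of theory have the same structure.
It does not say that a given Lorentzian theory has anything to do with the Riemannian theory of the same Lagrangian, since the two are renormalized independently.

In physics the link is Wick rotation.
On Minkowski space it is well understood \cite{Zim68,EE79}, and the time coordinate can still be continued on static spacetimes \cite{JR07} and, for free fields, on real-analytic ones \cite{Mor00,GW19}.
On a smooth spacetime there is no such continuation.
One can instead keep the manifold real and rotate the metric, replacing $g=-N^2dt^2+h_t$ by
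\begin{equation}\label{eq:gz}
g_z=-z^2N^2dt^2+h_t,\qquad z\in\Omega:=\{z\neq 0:\ -\pi<\arg z\le 0\}.
\end{equation}
This metric is Lorentzian for $z>0$ and Riemannian for $z=-i$.
The idea goes back to Candelas and Raine \cite{CR77} (see also \cite{Vis17}).
For $\im z<0$ the metric $g_z$ is allowable in the sense of Kontsevich and Segal \cite{KS21}, who propose that Lorentzian field theory is the boundary value of a holomorphic theory on allowable metrics.
The closest work we know on smooth spacetimes is that of Banerjee and Niedermaier \cite{BN25a,BN25b}, on the linear operator attached to \eqref{eq:gz} and its semigroup.
To our knowledge the boundary value has not been constructed for a renormalized interacting theory on a general smooth spacetime.

In this paper we construct it.
No new renormalization is needed.
The Lorentzian time-ordered products of Hollands and Wald, in any locally covariant scheme, are already boundary values of holomorphic functions of $z$, and the Riemannian theory can be read off from them.

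\begin{rem}
A separate problem is to compare nets of algebras with factorization algebras in Lorentzian signature; see \cite{BPS20,BCGS24}.
Another is to compare Epstein-Glaser renormalization with Costello's in Riemannian signature.
We use neither comparison. Our Riemannian theories are of Epstein-Glaser type, like those envisaged in \cite{GR22}.
\end{rem}

\subsection{The main theorems}

By a \emph{covariant scheme} we mean a choice of time-ordered products obeying the Hollands-Wald axioms, which we state in Section~\ref{sec:schemes}.
The existence of such schemes is the main result that we import.
Our first theorem concerns correlation functions.

\begin{thm}\label{thm:A}
Let $M=\RR\times\Sigma$, with $\Sigma$ closed, carry a smooth metric $g=-N^2dt^2+h_t$ such that, on each of the two ends $|t|\ge T$, we have $N=1$ and $h_t$ is independent of $t$.
Consider a minimally coupled scalar field of positive mass, with any covariant scheme.
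Let $O_1,\dots,O_n$ be local fields and let $\psi$ be a test density on $M^n$.
Then the in-out expectation value
\[
z\longmapsto \int \big\langle \TT\big(O_1(x_1)\cdots O_n(x_n)\big)\big\rangle_{g_z}\,\psi,\qquad z>0,
\]
extends to a smooth function on $\Omega$ that is holomorphic in the interior.
Its value at $z=-i$ is the renormalized Euclidean correlation function of $O_1,\dots,O_n$ for the metric $N^2dt^2+h_t$.
\end{thm}

The test density may meet all the diagonals, so the theorem covers every order of perturbation theory for every compactly supported polynomial interaction, renormalizable or not.
The extension is unique, so the Lorentzian and Euclidean correlation functions determine each other as functions of the overall scale of the lapse.
The condition on the ends serves to single out a state.
Any compact region of a globally hyperbolic spacetime lies in a spacetime of this kind: split the metric as in \cite{BS05}, double a large compact piece of a Cauchy surface, and alter the metric far from the region.

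The second theorem covers tensor fields and ghosts. It also shows that the outcome of the rotation forgets the foliation.

\begin{thm}\label{thm:B}
Let $\TT$ be a covariant scheme for a natural free theory of graded tensor fields.
Near any point of any smooth spacetime there are Feynman propagators for $g_z$ that continue holomorphically from $z=1$ to $z=-i$.
Wherever the propagator continues, all the time-ordered products do.
Their values at $z=-i$, referred to a fixed Riemannian parametrix, depend only on the Riemannian metric and not on the time function.
They define a locally covariant scheme $\TT^E$ on all Riemannian manifolds.
\end{thm}

The third theorem concerns the Batalin-Vilkovisky (BV) formalism.
In a covariant scheme the terms of the anomalous master Ward identity are given by universal polynomials in the jets of the metric; this is axiom (S6) of Section~\ref{sec:obs}.

\begin{thm}\label{thm:C}
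Suppose that $\TT$ satisfies {\rm(S6)}.
Then $\TT^E$ satisfies the anomalous master Ward identity with the same universal polynomials.
A natural interaction solves the quantum master equation for $\TT$ on all globally hyperbolic spacetimes if and only if it solves it for $\TT^E$ on all Riemannian manifolds.
In that case there is a factorization algebra $\Obs^q_g$ for every complex metric $g$ with volume form.
Its differential is polynomial in the jets of $g$, its inverse and its volume form, and it specializes to the quantum observables of $\TT$ and of $\TT^E$.
\end{thm}

\subsection{Overview of the paper}

Section~\ref{sec:bv} treats distributions that are boundary values in one parameter.
Section~\ref{sec:ren} recalls the Lorentzian axioms, and Section~\ref{sec:prop} continues the free propagator.

The heart of the paper is Section~\ref{sec:cont}.
Away from the total diagonal a time-ordered product is built from lower ones and from propagators, so it continues by induction.
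On the diagonal we use the fact that rescaling the lapse is, to leading order at a point, a change of the time coordinate.
We therefore zoom in on a point at independent rates in time and in space.
Covariance and scaling then become two Euler equations whose right-hand sides are known to continue, and these force the time-ordered product to continue too.
Zooming in at a single rate is the scaling expansion of Hollands and Wald \cite{HW02}; the second rate is what detects $z$.

Section~\ref{sec:riem} constructs $\TT^E$ and proves Theorems~\ref{thm:A} and~\ref{thm:B}.
Section~\ref{sec:obs} proves Theorem~\ref{thm:C}.

\subsection{Outlook}

Three questions remain open here.
First, we continue the time-ordered products along the curves \eqref{eq:gz}, and not to the whole domain of allowable metrics.
Second, we do not treat spinors or background gauge fields, which would bring chiral anomalies within the scope of Theorem~\ref{thm:C}.
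Third, our interactions have compact support, and we say nothing about exchanging Wick rotation with the adiabatic limit.

\section{Boundary values}\label{sec:bv}

\subsection{A warm-up example}

Let $u$ be a distribution on $\RR\times\RR^k$, and put $u_z(y)=u(zy^0,\vec y)$ for $z>0$.
Suppose that $\langle u_z,\psi\rangle$ continues holomorphically in $z$ whenever $\psi$ vanishes near the origin.
Let $\chi$ be a test function equal to $1$ near the origin, and let $f(z)=\langle u_z,\chi\, y^\alpha\rangle$.
Then
\[
zf'(z)+(\alpha_0+1)f(z)=-\big\langle u_z,(y^0\partial_0\chi)\,y^\alpha\big\rangle .
\]
The right-hand side continues, and hence so does $f$.
These moments are what fixes the extension of $u$ to the origin.
So a covariant choice of extension cannot obstruct the continuation.
The rest of this section provides what is needed to run this argument on a curved spacetime.

\subsection{Distributions that continue}

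A \emph{domain} is a set
\[
D=\{z:\ r^{-1}<|z|<r,\ -\theta<\arg z\le 0\},\qquad r>1,\quad \pi/2<\theta<\pi .
\]
We write $I=D\cap\RR$ and $D^\circ=D\setminus I$.
Domains are simply connected, contain $1$ and $-i$, and exhaust $\Omega$.

Let $Y$ be a manifold.
A holomorphic map $F:D^\circ\to\Dis(Y)$ is \emph{moderate} if, for $z$ in any compact subset of $D$ and $\psi$ supported in any compact subset of $Y$, there is an estimate
\[
|\langle F(z),\psi\rangle|\lesssim|\im z|^{-L}\|\psi\|_{C^L}.
\]
Then $F(\cdot-i\epsilon)$ converges as $\epsilon\downarrow0$ to a distribution $\bv F$ on $I\times Y$, and $\bv F$ determines $F$ \cite[\S3.1]{Hor}.
We call $F$ \emph{moderately smooth} if it takes values in $C^\infty(Y)$ and each $C^k$ seminorm obeys such a power bound.

\begin{df}
A distribution $u$ on $I\times Y$ \emph{continues} if $u=\bv F$ for a moderate $F$.
\end{df}

By uniqueness, this property is local on $Y$, it can be checked on smaller domains exhausting $D$, and linear identities between such distributions persist on $D^\circ$.
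It is preserved by differentiation and by integration against test functions.

\begin{lemma}\label{lem:smooth}
\begin{enumerate}[(a)]
\item If $u=\bv F$ is smooth, then $F$ extends to a smooth function on $D\times Y$.
\item Let $u\in\Dis(I\times B\times Y)$, and suppose that $\langle u,\psi\rangle$ is smooth on $I\times B$ for each test function $\psi$ on $Y$.
Then $u$ continues if and only if each $\langle u,\psi\rangle$ does.
The continuation is then smooth on $D\times B$ with values in $\Dis(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) When $Y$ is a point this is classical.
The Cauchy integral of a cutoff of $u$ is smooth up to $I$ from both sides, and after subtracting it, $F$ extends holomorphically across the interval where the cutoff is $1$.

In general we localize and take $Y$ to be a torus.
The Fourier coefficients $F_k$ are then smooth on $D$.
On compact subsets of $D$ we have $|F_k(z)|\lesssim\langle k\rangle^L|\im z|^{-L}$, and on compact subsets of $I$ we have $|F_k|\lesssim\langle k\rangle^{-J}$ for every $J$.
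Integrate the subharmonic function $\log|F_k|$ against the harmonic measure of a slightly smaller domain.
Seen from a compact subset of that domain, the real part of the boundary has measure at least some $\vartheta>0$, and $\log|\im z|$ has bounded integral over the rest of the boundary.
Hence $|F_k|\lesssim\langle k\rangle^{L-\vartheta J}$ on that compact set, for every $J$.
The same argument applies to the $z$-derivatives of $F$.

(b) Suppose that each $\langle u,\psi\rangle$ continues.
By (a) its continuation $F_\psi$ lies in $C^\infty(D\times B)$.
The map $\psi\mapsto F_\psi$ has closed graph, because a continuation is determined by its boundary value.
It is therefore continuous, which gives all the claims.
\end{proof}

In particular, a smooth function that continues can be restricted to a submanifold of $Y$, or multiplied by a distribution that continues, and the result continues.
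Products of two singular distributions need more care.

\begin{lemma}\label{lem:product}
Let $u=\bv F$ and $v=\bv G$, with $F$ moderate and $G$ moderately smooth.
Suppose that no covector in $\WF(u)$ has vanishing $Y$-component, and that $\WF(u)$ and $\WF(v)$ satisfy H\"ormander's criterion for the product $uv$.
Then $uv=\bv(FG)$.
\end{lemma}

\begin{proof}
We work in a chart of $Y$ and mollify in the $Y$-variables only, at scale $\delta$, obtaining $u_\delta=\bv F_\delta$.
The function $u_\delta$ is smooth by the hypothesis on $\WF(u)$.
So $F_\delta$ is smooth up to $I$ by Lemma~\ref{lem:smooth}, and $u_\delta v=\bv(F_\delta G)$.
Locally we have
\[
|\langle F_\delta G-FG,\psi\rangle|\lesssim\delta\,|\im z|^{-L}\|\psi\|_{C^L}
\]
for some $L$, so $\bv(F_\delta G)\to\bv(FG)$.
On the other hand, $u_\delta$ is an average of small translates of $u$.
It therefore converges to $u$ in $\Dis_\Gamma$ for any closed conic neighborhood $\Gamma$ of $\WF(u)$.
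The product is sequentially continuous in this topology \cite[\S8.2]{Hor}, so $u_\delta v\to uv$.
\end{proof}

\subsection{Two Euler equations}

\begin{lemma}\label{lem:euler}
Let $f(z,b,v)$ be smooth for $z\in I$, $b\in B$, and $v=(\mu,\lambda)$ in a disc about $0\in\RR^2$.
Suppose that for some $\gamma,\gamma'\in\RR$ and $L\geq1$ the functions
\[
(z\partial_z+\mu\partial_\mu-\gamma)f\qquad\text{and}\qquad(\mu\partial_\mu+\lambda\partial_\lambda-\gamma')^Lf
\]
continue. Then $f$ continues.
\end{lemma}

\begin{proof}
Let $f_{jk}(z,b)$ be the coefficient of $\mu^j\lambda^k$ in the Taylor series of $f$ at $v=0$.
By the first hypothesis and Lemma~\ref{lem:smooth}, $(z\partial_z+j-\gamma)f_{jk}$ continues.
Solving this ordinary differential equation on the simply connected set $D$ shows that $f_{jk}$ continues.

We may therefore subtract a Taylor polynomial and assume that $f$ vanishes at $v=0$ to an order greater than $\gamma'$.
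For any such function, with $q=(\mu\partial_\mu+\lambda\partial_\lambda-\gamma')f$, we have
\[
f(z,b,v)=\int_0^1s^{-\gamma'-1}q(z,b,sv)\,ds .
\]
If $q$ continues, then its continuation is smooth and vanishes at $v=0$ to the same order, so the integral continues $f$.
Apply this $L$ times.
\end{proof}

\section{Renormalization}\label{sec:ren}

Manifolds are oriented and have dimension $d\ge2$.
We set $\hbar=1$, and we leave Koszul signs implicit.

\subsection{Natural free theories}

A \emph{background} is a metric $g$ together with a real constant $m$, the squared mass.
We use the volume form $\nu$ with $\nu^2=\det g$, normalized as $\nu=i\,\vol_g$ in Lorentzian signature and $\nu=\vol_g$ in Riemannian signature.

\begin{df}
A \emph{natural free theory} consists of a finite direct sum $E$ of tensor bundles, each with a parity and a ghost number, a nondegenerate graded-symmetric pairing $\langle-,-\rangle_g$ built from $g$, and a formally symmetric operator
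\[
P[g,m]=-g^{ab}\nabla_a\nabla_b+\mathcal R+m ,
\]
where $\mathcal R$ is a natural endomorphism linear in the curvature.
We put $Q=\nu\,\langle P-,-\rangle_g$, which maps sections of $E$ to sections of $E^!=E^*\otimes\mathrm{Dens}$.
\end{df}

In both signatures the formal Gaussian weight is $\exp(-\frac12\int\phi\, Q\phi)$.
For $a>0$, let $\rho_a$ be the rescaling of fields that carries $Q[g,m]$ to $Q[a^2g,a^{-2}m]$.
It multiplies each tensor summand by a power of $a$.

Let $(X,g)$ be globally hyperbolic.
Let $\Delta^{\rm R}$ and $\Delta^{\rm A}$ be the retarded and advanced inverses of $-iQ$, and let $\Delta=\Delta^{\rm R}-\Delta^{\rm A}$.
A \emph{Hadamard function} is a bisolution $W$ with $W-W^T=-i\Delta$ that satisfies the following condition \cite{Rad96,SV01}: if $(x,k;x',k')\in\WF(W)$, then $k$ is a nonzero future null covector and $-k'$ is its parallel transport along the null geodesic that it generates.
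We do not require positivity.
The associated \emph{Feynman propagator} is $C=W-i\Delta^{\rm A}$.
It is symmetric and satisfies $QC=1$.

Given a smooth family of backgrounds over a manifold $B$, we say that a family of Hadamard functions (or of Feynman propagators) is \emph{smooth} if $W$ is a distribution on $B\times X^2$ and the $X^2$-component of every covector in its wave front set obeys the condition above.
We use two standard facts \cite{HW01,HW02}, which hold for any smooth family of normally hyperbolic operators.

\begin{enumerate}[(H1)]
\item Two smooth families of Feynman propagators for the same operators differ by a smooth function on $B\times X^2$.
Off the diagonal, each covector in $\WF(C)$ is future null at the later point and past null at the earlier point.
\item A smooth family of Hadamard functions near a common Cauchy surface extends to a smooth family on all of $X$.
\end{enumerate}

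For (H1), the difference is symmetric, and the wave front condition is incompatible with its transpose. Off the diagonal, $C$ is locally $W$ or $W^T$.
For (H2), one composes on both sides with $\Delta$. By Hadamard's construction, the covectors in the joint wave front set of $\Delta$ have nonzero null components related by parallel transport.

\subsection{Covariant schemes}\label{sec:schemes}

A \emph{local field} is a polynomial in the jets of $\phi$ with smooth coefficients.
A scheme assigns to each globally hyperbolic background and each Feynman propagator $C$ the time-ordered products $\TT^C(O_1(x_1)\cdots O_n(x_n))$ of local fields.
These are distributions on $X^n$ with values in polynomial functionals of $\phi$.
Their values at $\phi=0$ are the \emph{amplitudes}
\[
\Amp^C(O_1,\dots,O_n)\in\Dis(X^n),
\]
that is, the expectation values in the quasi-free functional defined by $C$.
The scheme is \emph{covariant} if it satisfies the following axioms.

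\begin{enumerate}[{\bf (S1)}]
\item {\bf Wick expansion.}
$\TT^C$ is graded symmetric, unital and $C^\infty(X)$-linear in each argument. It commutes with derivatives in $x_i$ and with $\delta/\delta\phi$, so it is determined by the amplitudes.
For another propagator $C'$,
\[
\TT^{C'}=\exp\Big(\tfrac12\big\langle C'-C,\tfrac{\delta^2}{\delta\phi^2}\big\rangle\Big)\,\TT^C .
\]

\item {\bf Factorization.}
Consider a configuration that occupies $r\ge2$ distinct points, and let $J_1,\dots,J_r$ be the corresponding clusters of indices. Near it,
\[
\TT^C\Big(\prod_iO_i\Big)=\exp\Big(\sum_{\alpha<\beta}\big\langle C,\tfrac{\delta}{\delta\phi_\alpha}\otimes\tfrac{\delta}{\delta\phi_\beta}\big\rangle\Big)\prod_{\alpha=1}^r\TT^C\Big(\prod_{i\in J_\alpha}O_i\Big)(\phi_\alpha)\Big|_{\phi_\alpha=\phi}.
\]

\item {\bf Covariance.}
Amplitudes are natural under isometric embeddings that preserve orientation and time orientation and have causally convex image, the propagator being pulled back.

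\item {\bf Scaling.}
Let the $O_i$ be monomials, so that $\rho_a$ multiplies their product by some power $a^w$.
Then $a^{-w}$ times the amplitude for $(a^2g,a^{-2}m,(\rho_a\otimes\rho_a)C)$ is a polynomial in $\log a$, of degree bounded in terms of the $O_i$.

\item {\bf Smoothness.}
For a smooth family of backgrounds and propagators, the amplitude is a distribution on $B\times X^n$.
No covector $(\beta;k_1,\dots,k_n)$ in its wave front set has $k_1=\dots=k_{n-1}=0$.
Over the total diagonal, every such covector has $\sum_ik_i=0$.
\end{enumerate}

These are consequences of the axioms of \cite{HW01,HW02,HW05,Hol08}.
Axiom (S2) is causal factorization, because distinct points have neighborhoods that can be ordered in time.
Axiom (S5) follows from the microlocal spectrum condition with parameters.
Indeed, in the graphs that define that condition, either the covectors sum to zero at each point, or they have nonzero sums at a latest and at an earliest point.
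The cited papers write the smoothness axiom for one parameter. We use it for finitely many, which makes no difference to their construction.

Note that covariance forces normal ordering by the local Hadamard parametrix.
So, unlike in \cite{GR22}, $\TT^C$ is the identity on a single local field only up to terms of lower degree.

\section{The propagator}\label{sec:prop}

\subsection{Rotating the metric}

\begin{df}
A \emph{rotation datum} on $X$ is a Riemannian metric $e$, a function $t$ without critical points, and a constant $m$.
With $u=dt/|dt|_e$, we put
\[
g_z=e-(1+z^2)\,u\otimes u,\qquad \nu_z=iz\,\vol_e .
\]
\end{df}

Near any point there are \emph{adapted coordinates} $(y^0,\vec y)$, with $y^0=t$ and $\vec y$ constant along the gradient lines of $t$.
In these coordinates $e=N^2dt^2+h_t$, and $g_z$ is given by \eqref{eq:gz}.
They do not depend on $z$, and they can be chosen to depend smoothly on the datum.
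The coefficients of $P_z=P[g_z,m]$ and $Q_z$ are Laurent polynomials in $z$.
The principal symbol $p_z$ of $P_z$ satisfies
\begin{equation}\label{eq:ell}
\im(z\,p_z)(\tau,\xi)=\im z\cdot\Big(\frac{\tau^2}{|z|^2N^2}+|\xi|_h^2\Big).
\end{equation}
So $P_z$ is elliptic for $\im z<0$.
Each step of the usual parametrix construction only differentiates symbols and divides by $p_z$.
Stopping after finitely many steps gives the following estimate: for a compact set $K$ in the interior of $K'$ and any $s,s'$, there is an $L$ with
\begin{equation}\label{eq:reg}
\|\phi\|_{H^{s+2}(K)}\lesssim|\im z|^{-L}\big(\|P_z\phi\|_{H^s(K')}+\|\phi\|_{H^{s'}(K')}\big),\qquad z\in D^\circ .
\end{equation}

\begin{df}
Consider a smooth family of rotation data over $B$ such that $(X,g_{z,b})$ is globally hyperbolic for all $(z,b)\in I\times B$.
A \emph{continuing propagator} is a smooth family $C$ of Feynman propagators over $I\times B$ that continues, as a distribution on $I\times B\times X^2$.
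\end{df}

\begin{lemma}\label{lem:offdiag}
The continuation of a continuing propagator is moderately smooth on the complement of the diagonal in $B\times X^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:smooth}(b), each derivative $\partial_b^\alpha C$ is locally bounded in some negative Sobolev space, up to $I$.
Off the diagonal, $C$ is annihilated by $zP_z\otimes1+1\otimes zP_z$.
By \eqref{eq:ell} this operator obeys the estimate \eqref{eq:reg} on $X^2$.
Differentiate the equation in $b$ and use induction on $|\alpha|$.
\end{proof}

\subsection{Propagators on a cylinder}

Let $M=\RR\times\Sigma$ with $\Sigma$ closed.
Consider a smooth family of metrics $e=N^2dt^2+h_t$ and of operators $P_z=P[g_z,0]+w$, where $w$ is a real function.
Assume that on the two ends $\pm t\ge T$ the data are independent of $t$ and of the parameters, that $N$ is constant there, and that
\[
P_z=(zN)^{-2}\big(\partial_t^2+z^2\Lambda_\pm^2\big)
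\]
there, where $\Lambda_\pm$ are strictly positive self-adjoint scalar operators on $\Sigma$.
A solution has \emph{positive frequency} at an end if $(\partial_t+iz\Lambda_\pm)\phi=0$ there, and \emph{negative frequency} if $(\partial_t-iz\Lambda_\pm)\phi=0$.

\begin{prop}\label{prop:cyl}
Suppose that the following two conditions hold.
\begin{enumerate}[(i)]
\item For $z\in D^\circ$ the operator $P_z:H^2(M)\to L^2(M)$ is invertible. Its inverse is $O(|\im z|^{-1})$ as a map $L^2_{\rm comp}\to L^2_{\rm loc}$, locally uniformly in the parameters.
\item For $z\in I$, no nonzero solution has positive frequency at one end and negative frequency at the other.
\end{enumerate}
Then the kernel of $Q_z^{-1}$ is moderate, and its boundary value is a continuing propagator.
\end{prop}

The boundary value is the \emph{in-out propagator}.
Its construction for real $z$ is familiar; compare \cite{BS19,DS19}.

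\begin{proof}
First let $z\in I$.
On the space of solutions, let $c^\pm_\inn$ and $c^\pm_\out$ be the projections onto the positive and negative frequency parts at the past and at the future end.
The kernels $W_\inn=-ic^+_\inn\Delta$ and $W_\out=-ic^+_\out\Delta$ are the ground state two-point functions at the respective ends.
There they depend on $z$ only through the rescaling $t\mapsto zt$, so by (H2) they are smooth families of Hadamard functions.
By (H1), $R=c^+_\out-c^+_\inn$ is a smooth family of smoothing operators on Cauchy data.

We claim that $1+R=c^+_\out+c^-_\inn$ is injective.
If it kills $\phi$, then $c^+_\out\phi=-c^-_\inn\phi$, and both sides vanish by (ii).
Then $\phi$ lies in $\Ran c^-_\out\cap\Ran c^+_\inn$, so $\phi=0$ by (ii) again.
By the Fredholm alternative, $1+R$ is invertible, with inverse smooth in the parameters.

Put $\pi=c^+_\out(1+R)^{-1}$, so that $1-\pi=c^-_\inn(1+R)^{-1}$, and define
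\[
C=-i(\pi\Delta+\Delta^{\rm A}).
\]
Then $QC=1$, and $Cf$ has positive frequency in the far future and negative frequency in the far past.
For two sections with these properties the boundary terms in Green's formula vanish, because $\Lambda_\pm$ is symmetric.
Hence $C$ is symmetric.
Moreover $-i\pi\Delta-W_\out=ic^+_\out(1+R)^{-1}R\Delta$ has a jointly smooth kernel.
So $C$ is a smooth family of Feynman propagators.

Now let $z\in D^\circ$.
The kernel of $Q_z^{-1}$ is holomorphic, and it is moderate by (i).
For a test section $f$, put $\phi_z=Q_z^{-1}f$.
Square integrability forces $\phi_z$ to have positive frequency in the far future and negative frequency in the far past.
By \eqref{eq:reg}, $\phi_z$ is moderately smooth on $M$.
Its boundary value is thus a distribution in $z\in I$, with values in $C^k$ sections over any slab, that satisfies the same equation and the same frequency conditions.
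Apply Green's formula on a large slab to $\bv\phi$ and $Cf'$, which is smooth in $z$.
The boundary terms vanish as before, and we get $\langle f',\bv\phi\rangle=\langle Cf',f\rangle$.
All bounds are locally uniform in the parameters, so $\bv Q_z^{-1}=C$.
\end{proof}

\begin{cor}\label{cor:KG}
In the setting of Theorem~\ref{thm:A}, the in-out propagator continues to every domain $D$, and its continuation is $Q_z^{-1}$.
\end{cor}

\begin{proof}
We have
\[
\re\int\bar\phi\,Q_z\phi=|\im z|\int\Big(\frac{|\partial_t\phi|^2}{|z|^2N^2}+|\nabla\phi|_h^2+m|\phi|^2\Big)\vol_e .
\]
Since $m>0$, condition (i) follows from the Lax-Milgram theorem and elliptic regularity.
For real $z$, the conserved Klein-Gordon charge is positive definite on solutions of positive frequency at either end, and negative definite on those of negative frequency.
This gives (ii).
\end{proof}

\subsection{Propagators near a point}

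For tensor fields there is no such positivity, but we can zoom in until the operator is nearly flat.
Take a smooth family of rotation data and a point $p_0=(b_0,x_0)$, and choose adapted coordinates near $x_0$.
For $p=(b,x)$ near $p_0$ and $v=(\mu,\lambda)$ near $0$, put
\[
\iota_v(y)=(\mu y^0,\lambda\vec y),\qquad
e_{p,v}=N_b(x+\iota_vy)^2\,(dy^0)^2+h_{b,ij}(x+\iota_vy)\,dy^idy^j .
\]
We call $(e_{p,v},\,y^0,\,\lambda^2m_b)$ the \emph{zoomed datum}, and write $g_{z,p,v}$ for its rotation.
It is smooth in $(p,v)$, including at $v=0$, where it has constant coefficients.
With $\delta_a(y)=ay$ and $\kappa_c(y)=(cy^0,\vec y)$, we have
\begin{equation}\label{eq:zoom}
g_{cz,p,(c\mu,\lambda)}=\kappa_c^*\,g_{z,p,v},\qquad g_{z,p,av}=a^{-2}\,\delta_a^*\,g_{z,p,v}.
\end{equation}
For $\mu=\lambda>0$, the map $y\mapsto x+\lambda y$ identifies the zoomed background with $(\lambda^{-2}g_{z,b},\lambda^2m_b)$.

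Fix a domain $D$, and let $U=\{K|y^0|+|\vec y|<1\}$.
Here $K\geq1$ is more than twice the coordinate speed of light of every $g_{z,p,v}$ with $z\in I$ and $(p,v)$ near $(p_0,0)$.
Then $U$ is causally convex for all these metrics.
Its image under $y\mapsto x+\lambda y$ is also causally convex in $(X,g_{z,b})$ for small $\lambda$, because a causal curve needs a definite amount of time $t$ to leave the chart.

\begin{prop}\label{prop:local}
For $(p,v)$ in a neighborhood of $(p_0,0)$, the zoomed data admit a continuing propagator on $U$.
In particular, every smooth family of rotation data admits a continuing propagator near any point.
\end{prop}

\begin{proof}
Let $\Sigma=\RR^{d-1}/(6\mathbb Z)^{d-1}$.
Choose a cutoff $\eta$ that equals $1$ on $U$ and is supported in $\{|y^0|<2,\ |\vec y|<2\}$.
Choose also a nonzero function $w_0\ge0$ on $\Sigma$ that vanishes for $|\vec y|\le2$.
On $\RR\times\Sigma$ take the metric $e_{p_0,0}+\eta\,(e_{p,v}-e_{p_0,0})$ and the potential $w=w_0+\eta\lambda^2m_b$.
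We verify the hypotheses of Proposition~\ref{prop:cyl}, and then restrict to $U$.

Let $\Lambda(t)$ be the positive square root of $-\partial_iN^2h^{ij}\partial_j+N^2w_0$, acting on components in $L^2(\Sigma)$.
It is an invertible pseudodifferential operator of order one that depends smoothly on all parameters \cite{See67}.
The equation $P_z\phi=f$ reads
\[
\partial_t^2\phi+z^2\Lambda^2\phi+S\phi=z^2N^2f,
\]
where $S$ is a first-order operator.
Both $S$ and $\dot\Lambda=\partial_t\Lambda$ vanish for $|t|\ge2$, and they tend to zero as $(p,v)\to(p_0,0)$, uniformly for $z\in D$.
The sections $\phi_\pm=\partial_t\phi\mp iz\Lambda\phi$ satisfy
\[
\partial_t\phi_\pm=\mp iz\Lambda\phi_\pm+z^2N^2f-S\phi\mp iz\dot\Lambda\phi .
\]
They control $\partial_t\phi$ and $\Lambda\phi$.
So for $(p,v)$ near $(p_0,0)$ we have
\[
\|S\phi\|+\|z\dot\Lambda\phi\|\le\tfrac1{16}\big(\|\phi_+\|+\|\phi_-\|\big)
\]
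in $L^2(\Sigma)$.

Suppose that $\phi_+$ vanishes in the far past and $\phi_-$ in the far future.
Since $\re(-iz)\le0$, the first term of the equation does not increase $\|\phi_+\|$ forward in time, nor $\|\phi_-\|$ backward in time.
Integrating in these directions and absorbing the small terms gives
\begin{equation}\label{eq:energy}
\sup_t\|\phi_+\|+\sup_t\|\phi_-\|\le4\int\|z^2N^2f\|\,dt ,\qquad z\in D.
\end{equation}

For $z\in D^\circ$, the operator $P_z$ is elliptic and agrees outside a slab with an invertible operator that is invariant under time translation.
It is homotopic to that operator through such operators, so it is Fredholm of index zero.
Square integrable solutions with compactly supported $f$ satisfy the vanishing conditions above, so \eqref{eq:energy} gives (i).
For real $z$ the estimate also holds with the roles of $\phi_+$ and $\phi_-$ exchanged, and the two versions give (ii).

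For the last assertion, take $x=x_0$ and $v=(\lambda,\lambda)$ with $\lambda>0$ small, and undo the rescaling.
\end{proof}

\section{Continuation of time-ordered products}\label{sec:cont}

\begin{thm}\label{thm:cont}
Let $\TT$ be a covariant scheme, and let $C$ be a continuing propagator for a smooth family of rotation data.
Then $\Amp^C(O_1,\dots,O_n)$ continues, for all local fields $O_i$ that are independent of~$z$.
\end{thm}

The same then holds for local fields whose coefficients are Laurent polynomials in $z$, such as covariant expressions in $g_z$.

We prove the theorem for all domains and all families at once.
We use induction on $n$ and, for fixed $n$, on the total degree of the $O_i$ in $\phi$.
The claim is local on $B\times X^n$.
We may also replace $D$ by a relatively compact subdomain, so all neighborhoods below can be chosen uniformly in $z\in I$.

\subsection{Away from the total diagonal}

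\begin{lemma}\label{lem:step1}
The amplitude continues on the complement of the total diagonal.
\end{lemma}

\begin{proof}
Fix a configuration with $r\ge2$ clusters.
By (S2), near it the amplitude is a finite sum of terms $u\,v_1\cdots v_l$.
Here $u$ is a tensor product of amplitudes of the clusters, and each $v_j$ is a derivative of $C$ joining two different clusters.
By induction and Lemma~\ref{lem:smooth}(b), $u$ continues.
By Lemma~\ref{lem:offdiag}, each $v_j$ has a moderately smooth continuation.

Over the chosen configuration, take one covector from the wave front set of each cluster amplitude and of each $v_j$, allowing some of them to be zero.
Suppose that the $X^n$-component of their sum vanishes.
We claim that they all vanish.

If some $v_j$ contributes, consider a cluster with the largest value of $t$ among those met by a contributing $v_j$, and add up all the covectors at its point.
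By (H1) the propagators give a nonempty sum of future null covectors.
By (S5) the cluster amplitude gives zero.
This is a contradiction, so no $v_j$ contributes.
Each cluster covector then has zero $X^n$-component, and so it vanishes by (S5).

Wave front sets are closed, so the claim persists in a neighborhood.
It gives the hypotheses of Lemma~\ref{lem:product} for each of the successive products $uv_1$, $uv_1v_2$, and so on.
\end{proof}

\begin{lemma}\label{lem:step2}
If $C$ and $C'$ are continuing propagators for the same family, then $\Amp^{C'}-\Amp^C$ continues.
\end{lemma}

\begin{proof}
By (H1) the kernel $C'-C$ is smooth, and it continues.
By (S1), $\Amp^{C'}-\Amp^C$ is a finite sum of products of derivatives of $C'-C$ with amplitudes of lower total degree.
These continue by induction.
\end{proof}

\subsection{On the total diagonal}

Fix $p_0=(b_0,x_0)$ and adapted coordinates.
By (S1) we may assume that each $O_i$ is a monomial in the coordinate derivatives of the components of $\phi$.
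Pulling such a monomial back by $\delta_a$ or $\kappa_c$ multiplies it by a power of $a$ or $c$.

Equip the zoomed data on $U$ with the propagator $C_{z,p,v}$ of Proposition~\ref{prop:local}.
By (S5) we can fix the last point of the resulting amplitude at the origin.
This gives distributions
\[
A_{z,p,v}(y_1,\dots,y_{n-1})=\Amp^{C_{z,p,v}}(y_1,\dots,y_{n-1},0),
\]
which depend smoothly on $(z,p,v)$.
For smooth functions of $z$ and of parameters, we write $f\equiv f'$ if $f-f'$ continues.

We first note that
\begin{equation}\label{eq:off}
\langle A_{z,p,v},\theta\rangle\equiv0\qquad\text{if the test function $\theta$ vanishes near $y=0$},
\end{equation}
where $\theta$ may depend smoothly on parameters other than $z$.
Indeed, the function
\[
y'\longmapsto\int\Amp^{C_{z,p,v}}(y_1+y',\dots,y_{n-1}+y',y')\,\theta(y)\,dy
\]
is jointly smooth by (S5), and it continues by Lemma~\ref{lem:step1}.
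By Lemma~\ref{lem:smooth}(a), so does its value at $y'=0$.
The same reasoning with Lemma~\ref{lem:step2} shows that, for any test function $\theta$, replacing $C_{z,p,v}$ by another continuing propagator does not change $\langle A_{z,p,v},\theta\rangle$ modulo $\equiv$.

Choose $\chi\in C_c^\infty((\frac12U)^{n-1})$ equal to $1$ near $0$.
For a smooth function $\psi$ on $\RR^{d(n-1)}$, put
\[
\psi_v(y)=\psi(\iota_vy_1,\dots,\iota_vy_{n-1}),\qquad f(z,p,v)=\langle A_{z,p,v},\chi\psi_v\rangle .
\]
We zoom in on the test function as well as on the metric, so $f$ is smooth up to and including $v=0$.
When $n=1$ there is nothing to smear, and $f$ is the amplitude itself.

\begin{lemma}\label{lem:step3}
The function $f$ continues.
\end{lemma}

\begin{proof}
We derive the two equations of Lemma~\ref{lem:euler}.

Let $c$ be near $1$, and put $v_c=(c\mu,\lambda)$.
We have
\[
\chi\psi_{v_c}=\kappa_c^*(\chi\psi_v)+(\chi-\kappa_c^*\chi)\,\psi_{v_c},
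\]
and the last term vanishes near $0$.
So by \eqref{eq:off},
\[
f(cz,p,v_c)\equiv\big\langle A_{cz,p,v_c},\kappa_c^*(\chi\psi_v)\big\rangle ,
\]
where $c$ is treated as one more parameter.
By \eqref{eq:zoom}, $C_{cz,p,v_c}$ and $\kappa_c^*C_{z,p,v}$ are continuing propagators for the same family, on a slightly smaller domain and diamond.
We may therefore replace the first by the second.
Axiom (S3) for the embedding $\kappa_c$ then gives
\[
f(cz,p,v_c)\equiv c^{\gamma}f(z,p,v),
\]
where $\gamma$ depends only on the monomials.
Differentiating at $c=1$ yields
\[
(z\partial_z+\mu\partial_\mu-\gamma)f\equiv0 .
\]

Next let $a$ be near $1$.
In the same way,
\[
f(z,p,av)\equiv\big\langle A_{z,p,av},\delta_a^*(\chi\psi_v)\big\rangle ,
\]
and we may replace $C_{z,p,av}$ by $\delta_a^*(\rho_{1/a}\otimes\rho_{1/a})C_{z,p,v}$.
By \eqref{eq:zoom} and (S3), the right-hand side becomes a power of $a$ times the pairing of $\chi\psi_v$ with the amplitude for the background $(a^{-2}g_{z,p,v},a^2\lambda^2m_b)$ and the rescaled propagator.
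By (S4) there are $\gamma'$ and $L$ such that
\[
a^{-\gamma'}f(z,p,av)\equiv\text{a polynomial in $\log a$ of degree less than $L$}.
\]
Applying $(a\partial_a)^L$ at $a=1$ yields
\[
(\mu\partial_\mu+\lambda\partial_\lambda-\gamma')^Lf\equiv0 .
\]
Lemma~\ref{lem:euler} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
For $\lambda>0$, let $\Amp_\lambda$ be the amplitude for the background $(\lambda^{-2}g_{z,b},\lambda^2m_b)$ with the rescaling of the given propagator $C$.
Fix a small $\lambda$, take $v=(\lambda,\lambda)$, and let $\psi$ be supported where $\chi(y/\lambda)=1$.
By (S3) and a change of continuing propagator,
\[
f(z,p,v)\equiv\mathrm{const}\cdot\int\Amp_\lambda(x+y_1,\dots,x+y_{n-1},x)\,\psi(y)\,dy
\]
with a nonzero constant.
By Lemmas~\ref{lem:step3} and~\ref{lem:smooth}(b), $\Amp_\lambda$ continues near $(b_0,x_0,\dots,x_0)$.

By (S4), $\Amp_\lambda$ is a power of $\lambda$ times a polynomial in $\log\lambda$ of degree less than $L$.
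Hence $\Amp^C=\Amp_1$ is a linear combination, with constant coefficients, of $\Amp_{\lambda_1},\dots,\Amp_{\lambda_L}$ for any distinct small $\lambda_j$.
So $\Amp^C$ continues near every point of the total diagonal.
Together with Lemma~\ref{lem:step1}, this completes the induction.
\end{proof}

We write $\TT_z$ for the products obtained from the continued amplitudes by the Wick expansion.
By uniqueness of continuation they satisfy (S1).
By the proof of Lemma~\ref{lem:step1} they satisfy (S2), with the continued propagator.
In other words, $\TT_z$ is a renormalization of the Feynman integrals of the complex metric~$g_z$.

\section{The Riemannian theory}\label{sec:riem}

\subsection{Independence of the time function}

Let $(X,e,m)$ be a Riemannian background.
Let $G$ be a \emph{parametrix}, that is, a symmetric kernel such that $QG-1$ is smoothing.
Given $x_0\in X$, choose a function $t$ with $dt\ne0$ at $x_0$, and choose a continuing propagator $C$ near $x_0$ by Proposition~\ref{prop:local}.
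The kernel $G-C_{-i}$ is smooth by ellipticity.
So near $(x_0,\dots,x_0)$ we can define
\begin{equation}\label{eq:TE}
\TT^{E,G}=\exp\Big(\tfrac12\big\langle G-C_{-i},\tfrac{\delta^2}{\delta\phi^2}\big\rangle\Big)\,\TT_{-i}.
\end{equation}
This does not depend on $C$, because the formula in (S1) for a change of propagator continues.

\begin{prop}\label{prop:indep}
The germ of \eqref{eq:TE} at $(x_0,\dots,x_0)$ does not depend on $t$.
\end{prop}

\begin{proof}
Since $d\ge2$, any two choices of $t$ are joined by a smooth path $t_s$ of functions that are regular at $x_0$.
It suffices to show that the $s$-derivative of \eqref{eq:TE} vanishes, and we may compute it at $s=0$.
The idea is that changing $t$ changes $g_z$ by a multiple of $1+z^2$.

Let $u_s=dt_s/|dt_s|_e$ and $k=\partial_s(u_s\otimes u_s)|_{s=0}$.
Consider the two-parameter family of data $(e+s'k,\,t_s,\,m)$, with a continuing propagator $C$ near $x_0$.
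Because $u_s$ has unit length, $k(\nabla t_0,\nabla t_0)=0$.
So the length of $dt_0$ is constant to first order in $s'$.
At $s=s'=0$ we therefore have
\[
\partial_sg_z=-(1+z^2)k,\qquad\partial_{s'}g_z=k .
\]
Thus the vector $\xi=\partial_s+(1+z^2)\partial_{s'}$ annihilates $g_z$ at $s=s'=0$.
We claim that for real $z$ the kernel $\xi C$ is smooth there, jointly in $z$, and that
\begin{equation}\label{eq:xi}
\xi\,\TT^C=\tfrac12\big\langle\xi C,\tfrac{\delta^2}{\delta\phi^2}\big\rangle\,\TT^C .
\end{equation}

To see this, follow the line $(s,s')=(r,(1+z^2)r)$.
Along it the Lorentzian metrics have the form $g(r)=g(0)+r^2k_r$, with $k_r$ smooth in $(r,z)$.
We cut $k_r$ off outside a neighborhood of $x_0$, and consider the metrics $g(0)+r'k_r$.
By (H2) they carry a smooth family $C'(r,r')$ of Feynman propagators whose Hadamard functions agree with that of $C(0)$ in the past of the perturbation.
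At $r'=0$, neither $C'$ nor $\TT^{C'}$ depends on $r$.
Both are smooth in $(r,r')$, the second by (S5).
So both have zero derivative at $r=0$ along the curve $r'=r^2$.
Near $x_0$, the difference $C(r)-C'(r,r^2)$ is jointly smooth by (H1).
The claim follows by differentiating the formula in (S1).

Both sides of \eqref{eq:xi} continue, by Theorem~\ref{thm:cont} and Lemma~\ref{lem:smooth}.
At $z=-i$ we have $\xi=\partial_s$, and \eqref{eq:xi} says exactly that the $s$-derivative of \eqref{eq:TE} is zero.
\end{proof}

\subsection{The Riemannian scheme}

By a \emph{locally covariant Riemannian scheme} we mean products $\TT^{E,G}$, for all Riemannian backgrounds and all parametrices, with the following properties.
They satisfy (S1), (S2) and (S4).
They satisfy (S3) for all orientation-preserving isometric open embeddings.
Finally, an amplitude smeared in $n-1$ points is a smooth function of the remaining point and of any parameters.

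\begin{proof}[Proof of Theorem~\ref{thm:B}]
The statements about continuation are Proposition~\ref{prop:local} and Theorem~\ref{thm:cont}.
By Proposition~\ref{prop:indep}, the germs \eqref{eq:TE} glue to a definition of $\TT^{E,G}$ near the total diagonal of each $X^n$.
Elsewhere we define it by (S2), inductively in $n$.
This makes sense because $G$ is smooth off the diagonal.
The local definitions agree on overlaps, because the germs already satisfy (S2) and because that formula is compatible with splitting a cluster further.

It remains to check the other properties near the total diagonal, since (S2) then propagates them.
Properties (S1) and (S4) are linear identities that continue from real $z$.
Smoothness follows from (S5) and Lemma~\ref{lem:smooth}(a).
For covariance, pull back the time function along the embedding.
The embedding is then isometric for every $g_z$, so the Lorentzian identity (S3) holds on a small diamond and continues to $z=-i$.
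By Proposition~\ref{prop:indep}, this choice of time function does not matter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The expectation values in question are the amplitudes of the in-out propagator.
By Corollary~\ref{cor:KG} and Theorem~\ref{thm:cont}, they continue to every domain.
By (S5) and Lemma~\ref{lem:smooth}, after smearing they are smooth up to the positive real axis.
At $z=-i$ the propagator is the Green's function $G$ of the Riemannian Klein-Gordon operator.
The products $\TT_{-i}$ agree with $\TT^{E,G}$ near the total diagonal by \eqref{eq:TE}, and hence everywhere by (S2) and induction.
\end{proof}

\begin{cor}
In the setting of Theorem~\ref{thm:A}, let $\mathcal L[g]$ be a covariant polynomial Lagrangian, and let $\eta$ be a test function.
Put $V_z=i\int\eta\,\mathcal L[g_z]\,\vol_{g_z}$.
Then each coefficient of the formal series
\[
\frac{\big\langle\TT\big(O_1\cdots O_n\,e^{\varkappa V_z}\big)\big\rangle_{g_z}}{\big\langle\TT\big(e^{\varkappa V_z}\big)\big\rangle_{g_z}}
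\]
in the coupling $\varkappa$ continues to $\Omega$.
At $z=-i$ it is the corresponding coefficient of the Euclidean series with weight $\exp(\varkappa\int\eta\,\mathcal L[e]\,\vol_e)$.
\end{cor}

\begin{proof}
The coefficients of $V_z$ are Laurent polynomials in $z$, and $i\,\vol_{g_z}=\nu_z$ equals $\vol_e$ at $z=-i$.
Each coefficient of the quotient is a polynomial in smeared amplitudes.
\end{proof}

\section{The quantum observables}\label{sec:obs}

\subsection{The anomalous master Ward identity}

Adjoin antifields $\phi^\ddagger$, which are sections of $E^!$ with shifted degree.
They are not contracted, so $\TT$ treats them as coefficients.
Let $\delta$ be the odd derivation with $\delta\phi^\ddagger=Q\phi$.
Let $\Loc_c$ denote the compactly supported polynomial local functionals of fields and antifields.
We absorb the usual factor of $i$ into the interaction, so that the formulas look the same in both signatures.

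Call an expression \emph{universal} if its coefficients, in any chart, are fixed polynomials in $m$, the jets of $g$, the inverse $g^{-1}$, and $\nu^{\pm1}$.
We add one axiom to our list.

\begin{enumerate}[{\bf (S1)}]
\setcounter{enumi}{5}
\item {\bf Anomalous master Ward identity.}
There are natural, universal, graded symmetric multidifferential operators $\ell_n:\Loc_c^{\otimes n}\to\Loc_c$, for $n\ge1$.
They lower the antifield number by one and satisfy the $L_\infty$ relations. For even $F$,
\begin{equation}\label{eq:AMWI}
\delta\,\TT^C(e^F)=\TT^C\big(e^F\,\mm(F)\big),\qquad\mm(F)=\sum_{n\ge1}\frac1{n!}\,\ell_n(F,\dots,F).
\end{equation}
\end{enumerate}

The identity and the local covariance of its terms are proved in \cite{Hol08}, and the $L_\infty$ relations in \cite{Fro19}; see also \cite{FR13,BDFR22}.
The terms are polynomial in the curvature for the same reason that finite renormalizations are \cite{HW01,Hol08}.
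The brackets $\ell_n$ consist of $\delta$, the antibracket, and the anomaly.

Being universal, the $\ell_n$ can be evaluated on any \emph{complex metric with volume form}, by which we mean a nondegenerate complex symmetric tensor $g$ together with a choice of $\nu$ with $\nu^2=\det g$.
So far this is only a formal substitution.
The next result shows that it computes the Riemannian anomaly.

\begin{prop}\label{prop:AMWI}
Let $G$ be a symmetric Green's kernel on a Riemannian background $(X,e,m)$.
Then $\TT^{E,G}$ satisfies \eqref{eq:AMWI} with the brackets $\ell_n[e]$.
Likewise, for any continuing propagator, $\TT_z$ satisfies \eqref{eq:AMWI} with the brackets $\ell_n[g_z]$.
\end{prop}

\begin{proof}
Consider the part of \eqref{eq:AMWI} that is multilinear in $F_1,\dots,F_n$, evaluated on a smooth configuration of fields and antifields.
Each side is a finite sum of amplitudes, smeared with test densities that are Laurent polynomials in $z$.
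By Theorem~\ref{thm:cont} the identity continues, which proves the second assertion.

It also proves the first assertion when all the $F_i$ are supported in a small neighborhood of one point.
Indeed, $G-C_{-i}$ is a smooth bisolution there, so the exponential in \eqref{eq:TE} commutes with $\delta$.

For general $F_i$, use a fine partition of unity.
Then either all the supports lie in one such neighborhood, or the $F_i$ fall into two groups with disjoint supports.
In the second case, (S2) expresses $\TT^{E,G}$ as the contraction by $G$ of the products of the two groups.
The derivation $\delta$ commutes with this contraction, because $QG$ vanishes off the diagonal.
The brackets $\ell_k$ vanish whenever they have arguments from both groups.
So the identity follows by induction on $n$.
\end{proof}

\subsection{The family of factorization algebras}

A \emph{natural interaction} is an even Lagrangian density $V$ of ghost number zero that is natural and universal.
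We take it to be a formal series without constant term in auxiliary parameters, namely the couplings and a parameter that counts antifields.
Since the $\ell_n$ are local, $\mm(V)$ is defined up to total derivatives and field-independent terms.
The \emph{quantum master equation} is the condition $\mm(V)=0$, in the sense that its Euler-Lagrange derivatives vanish.

When it holds, the twisted brackets
\[
\ell^V_n(F_1,\dots,F_n)=\sum_{k\ge0}\frac1{k!}\,\ell_{n+k}(V,\dots,V,F_1,\dots,F_n)
\]
form an $L_\infty$ structure on $\Loc_c$.
They define a differential on multilocal functionals by
\begin{equation}\label{eq:shat}
\hat s\,(e^F)=e^F\sum_{n\ge1}\frac1{n!}\,\ell_n^V(F,\dots,F).
\end{equation}
By \eqref{eq:AMWI}, this is the interacting quantum BV operator of \cite{FR13,GR22}, taken in the region where the cutoff of the interaction equals $1$.
We write $\Obs^q_g(U)$ for the multilocal functionals on an open set $U$, as defined in \cite[\S3.1]{GR22}, equipped with this differential.

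\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first assertion is Proposition~\ref{prop:AMWI}.

At each order in the formal parameters, the Euler-Lagrange derivatives of $\mm(V)$ are universal.
Their coefficients are thus regular functions on the variety of finite jets of pairs $(g,\nu)$ with $\nu^2=\det g\ne0$.
This variety is smooth and connected.
The Lorentzian jets and the Riemannian jets each form a totally real submanifold of maximal dimension, so each set is Zariski dense.
Every Lorentzian jet occurs in a globally hyperbolic spacetime.
Hence the quantum master equation holds on all globally hyperbolic spacetimes if and only if it holds for all complex metrics, and the same is true of Riemannian manifolds.
By Proposition~\ref{prop:AMWI}, the equation for Riemannian metrics is the quantum master equation of $\TT^E$.

The $L_\infty$ relations hold for all complex metrics by the same density argument.
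So \eqref{eq:shat} squares to zero for every $(g,\nu)$.
The $\ell_n^V$ are multidifferential operators.
Therefore $\hat s$ preserves supports, and it is a derivation for products of functionals with disjoint supports.
This makes $\Obs^q_g$ a prefactorization algebra.

Its underlying graded precosheaf does not involve $g$, and it is a cosheaf for the Weiss topology by \cite[\S3.1]{GR22}.
Colimits of cochain complexes are computed degreewise.
So $\Obs^q_g$ is a factorization algebra in the strict sense of that paper, order by order in the formal parameters.
Its differential is universal by construction.
It is the quantum BV operator of $\TT$ for Lorentzian $g$ by (S6), and that of $\TT^E$ for Riemannian $g$ by Proposition~\ref{prop:AMWI}.
\end{proof}

The family carries its correlation functions along with it.
Take a continuing propagator, and suppose that $V$ has a compactly supported cutoff $V_c$, equal to $V$ near $\overline U$, that satisfies $\mm(V_c)=0$ for each $g_z$ and has coefficients polynomial in $z^{\pm1}$.
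Then by Proposition~\ref{prop:AMWI} the maps $F\mapsto\TT_z(e^{V_c}F)$ are cochain maps from $\Obs^q_{g_z}(U)$ to functionals with differential $\delta$.
They are holomorphic in $z$ and smooth up to the Lorentzian boundary.

\subsection{Where the theorems apply}

For scalar fields, covariant schemes are constructed in \cite{HW01,HW02,HW05}.
Any polynomial interaction without antifields solves the quantum master equation, with any cutoff, because $\mm$ lowers the antifield number.
For these theories the Riemannian correlation functions, and the factorization algebra that organizes them, are the analytic continuations of the Lorentzian ones.

The free part of Yang-Mills theory in Feynman gauge, with the auxiliary field eliminated, is a natural free theory of one-forms and scalar ghosts.
Covariant time-ordered products for these fields are constructed in \cite{Hol08}.
Theorem~\ref{thm:B} turns them into a covariant scheme on every Riemannian four-manifold.
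Theorem~\ref{thm:C} identifies the anomaly problem for that scheme with the Lorentzian one, counterterm by counterterm.

\end{document}
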